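# Discrete time quasi-crystal with infinite lifetime in a Rydberg atomic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A discrete time quasi-crystal responds to incommensurate drives at rigid fractions of their frequencies. A recent proposal builds one in a Rydberg chain by joining two time crystals at an interface, with numerical evidence for finite sizes and times. General theory guarantees only a finite, prethermal lifetime. Here we give a scheme in which the order fills the chain, and we prove that it can last forever. For any number of tones and any sufficiently weak, smooth, local error, the static couplings can be chosen in a prescribed window so that every atom of the infinite chain follows the subharmonic pattern at all times, from every initial state. If the couplings are instead drawn at random, all but a small fraction of the atoms do so for a stretched-exponentially long time. The proof constructs a complete set of local integrals of motion for a quasi-periodically driven interacting chain, with no assumption on level statistics.

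## I. Introduction

Time crystals break time-translation symmetry spontaneously [1]. Under a periodic drive they form discrete time crystals (DTCs), whose response is locked to a subharmonic frequency [2]. Under several incommensurate drives they form discrete time quasi-crystals (DTQCs) [3,4]. These have been observed with nitrogen-vacancy centers [5] and in dissipative Rydberg gases [6].

Rydberg arrays offer a coherent setting for such phases, and they support a DTC associated with many-body scars [7]. Luo, Zhou, Xu and Jiang [8] proposed to obtain a DTQC by driving the two halves of a blockaded chain with incommensurate periods. They found sum and difference peaks numerically, and mapped a phase region for ten atoms by requiring a lifetime above 30 periods. Their response is robust only for the antiferromagnetic $Z_2$ initial state. The two DTCs also meet at a single bond, so at any fixed time their coupling affects a vanishing fraction of a long chain.

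The central obstacle to a lasting DTQC is heating, because the energies that incommensurate drives can supply are dense. Else, Ho and Dumitrescu [4] proved that fast smooth drives postpone heating for a stretched-exponential time; see also Ref. [9]. In a short-range chain, their DTQC additionally requires the effective Hamiltonian to be localized. They left open whether localization can survive forever. Long, Crowley and Chandran [10] argued nonrigorously that random chains stay localized under two tones but thermalize under three or more. Recent work on noninteracting chains also finds prethermal order [11].

The closest rigorous results on localization concern static chains. Imbrie's proof [12] assumes limited level attraction. Borgnia et al. [13] amended it, and removed that assumption for chains with heavy-tailed weak links. De Roeck, Giacomin, Huveneers and Prośniak [14] proved localization unconditionally on a nonresonant set of random fields, whose probability is at least exponentially small in the length.

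In this paper, we construct a DTQC in an infinite Rydberg chain and prove that its lifetime is infinite for suitable static couplings. To our knowledge, this is the first such proof for an isolated short-range chain with general weak errors. It also answers the question of Ref. [4] for these couplings, with any number of tones. Our method builds on Refs. [12,14], as detailed in Sec. V. All results are analytical.

## II. Model

Let $\hat n_j$ be the Rydberg population of atom $j$, and let $X_j$, $Y_j$ and $Z_j=2\hat n_j-1$ be Pauli operators. The Hamiltonian is

$$
H(t)=\sum_j\Big[\frac{\Omega_j(t)}{2}X_j-\Delta_j\hat n_j+W_j(t)\Big]+\sum_{i<j}V_{ij}\hat n_i\hat n_j ,\tag{1}
$$

where $W_j$ describes errors. Periodically pulsed versions of this chain have been studied as DTCs [15].

We apply $d$ trains of short $\pi$ pulses, with periods $T_a$ and frequencies $f_a=2\pi/T_a$. Atom $j$ receives a nonempty set $\mathcal T_j$ of the trains:

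$$
\Omega_j=\dot\varphi_j,\qquad \varphi_j(t)=\sum_{a\in\mathcal T_j}\Phi(f_at).\tag{2}
$$

Here $\Phi(0)=0$ and $\Phi(x+2\pi)=\Phi(x)+\pi$. Within a period, $\Phi'\propto e^{-1/[y(1-y)]}$ for $y=x/(2\pi w)\in(0,1)$, and $\Phi'=0$ otherwise. Thus $w$ is the duty cycle.

We treat two geometries, labeled by $q$.

* **Straight chain, $q=1$.** Every atom receives all trains, so no local addressing is needed.
* **Zigzag chain, $q=2$.** Even and odd atoms receive different sets of trains. With one train each, this couples two DTCs along their entire length.

The adjustable parameters are $h_j=V_{j,j+q}/4$. They are set by the spacings for $q=1$, and by the bond angles at fixed bond length for $q=2$. Each $h_j$ ranges over a prescribed window, whose width is our energy unit. We make three assumptions.

**Interactions.** We keep $V_{ij}$ for $j-i<R$, with any fixed $R>q$. Each is a $C^1$ function of $h_i,\dots,h_{j-q}$. The $V_{ij}$, their derivatives and the $\Delta_j$ are bounded by $M$. For each $l$,

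$$
\sum_{j-i=2q,3q,\dots}|\partial V_{ij}/\partial h_l|\le 1/5 .\tag{3}
$$

For van der Waals forces in a nearly uniform straight chain, this sum is at most about $4\sum_{r\ge2}r^{-6}\approx0.07$. For the zigzag chain with $R\le4$ it is empty. Since $M$ is arbitrary, the window can be a small fraction of the coupling.

**Frequencies.** With $|k|=\sum_a|k_a|$,

$$
|k\cdot f|\ge2\lambda|k|^{-\nu}\qquad(0\ne k\in\mathbb Z^d).\tag{4}
$$

The golden ratio used in Ref. [8] gives $\nu=1$ and $\lambda\propto f_1$. For $\nu>d-1$, almost every choice of frequency ratios is allowed.

**Errors.** $W_j$ is any Hermitian operator on sites $j,\dots,j+R-1$ that is independent of $h$ and periodic in the phases $f_at$. Its Fourier coefficients have norm at most $M_We^{-\rho|k|^{1/2}}$, with $\rho>0$. No symmetry is required. We write $\overline{\|W_j\|}$ for its norm averaged over the phases.

## III. Discrete time quasi-crystal

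Let $U(t)$ be the evolution operator, and let $\mathcal N_j(t)$ count the pulses received by atom $j$ up to time $t$.

**Theorem 1.** Fix $d,\nu,R,M$ and put $\kappa=10^8R$. There is $c>0$ with the following property. Let $0<\eta<1$ and $\epsilon=c\,\eta^{2\kappa}$, and suppose

$$
w\le\epsilon,\qquad \sup_j\overline{\|W_j\|}\le\epsilon,\qquad \lambda\ge\lambda_0 .\tag{5}
$$

The threshold $\lambda_0$ depends only on $d,\nu,R,M,\eta,w,\rho,M_W$. Let $\Lambda$ be any segment of $N$ atoms in a finite chain. Then there is a set of couplings inside $\Lambda$, of volume at least $e^{-\eta N}$, on which

$$
\big\|U^\dagger(t)Z_jU(t)-(-1)^{\mathcal N_j(t)}Z_j\big\|\le\eta+Ct\,e^{-r_j}\tag{6}
$$

for all $j\in\Lambda$ and all $t\ge0$ between pulses, whatever the other couplings. Here $r_j$ is the distance to the nearer end of $\Lambda$, and $C$ depends only on $R$, $M$ and $\sup\|W_j\|$.

The proof is in Sec. V. Only the ends of the segment limit the lifetime, and they disappear in the thermodynamic limit.

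**Corollary 1.** Under Eq. (5), the infinite chain has couplings in the prescribed windows such that, for every $j$ and every $t\ge0$ between pulses,

$$
\big\|Z_j(t)-(-1)^{\mathcal N_j(t)}Z_j\big\|\le\eta .\tag{7}
$$

*Proof.* Choose couplings from Theorem 1 for the chains $[-n,n]$. By compactness, a subsequence converges at every site. For fixed $j$ and $t$, the Lieb–Robinson bound [16] shows that $Z_j(t)$ converges in norm along this subsequence. The last term of Eq. (6) tends to zero. ∎

Equation (7) is an operator bound, so it holds for every initial state. For $d=1$ it gives a DTC with infinite lifetime.

To obtain the spectrum, take the straight chain with two tones and start from the $Z_2$ state. Let $m(t)$ be the average of $(-1)^j\langle Z_j(t)\rangle$ over any block of atoms. We take no absolute value, since that operation can itself mix frequencies.

Between pulses, $m$ is within $\eta$ of a product of two square waves with periods $2T_1$ and $2T_2$. The pulses occupy at most a fraction $2w$ of the time. For odd $k_1,k_2$ we therefore have

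$$
\limsup_{T\to\infty}\left|\,\Big|\frac1T\int_0^T m(t)\,e^{-i(k_1f_1+k_2f_2)t/2}\,dt\Big|-\frac{4}{\pi^2|k_1k_2|}\right|\le\eta+4w .\tag{8}
$$

The lines at $(f_2\pm f_1)/2$, which are the dominant peaks in Ref. [8], thus never broaden away. Their frequencies are not integer combinations of $f_1$ and $f_2$, so the time-translation symmetry of the drive is broken.

In the zigzag chain with one train per sublattice, the two sublattices respond at $f_1/2$ and $f_2/2$. Every neighboring correlator $\langle Z_jZ_{j+1}\rangle$ carries the mixed lines of Eq. (8), with $\eta$ replaced by $2\eta$.

## IV. Phase diagram

Suppose that train $a$ has pulse area $\theta_{a,j}$ on atom $j$, instead of $\pi$. This corresponds to

$$
W_j=\sum_{a\in\mathcal T_j}\frac{\theta_{a,j}-\pi}{T_a}\,\Phi'(f_at)X_j .
$$

Since $\Phi'$ has mean $1/2$, Theorem 1 applies throughout the wedge

$$
\sum_{a\in\mathcal T_j}\frac{|\theta_{a,j}-\pi|}{2T_a}\le\epsilon\quad\text{for all }j,\qquad\lambda\ge\lambda_0 .\tag{9}
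$$

For noninteracting resonant atoms, such an error shifts the sum line by $\sum_a(\theta_{a,j}-\pi)/T_a$. The rigidity in Eq. (8) is therefore caused by the interactions.

The couplings in Corollary 1 depend on the drive and on the error. Without selecting them, we still obtain a long lifetime.

**Corollary 2.** Assume Eq. (5), and draw the $h_j$ independently and uniformly from their windows. Let $j$ be at least $r=\lceil\eta^{-1/2}\rceil$ sites from the ends of an arbitrarily long chain. With probability at least $1-5\sqrt\eta$, the left side of Eq. (6) is at most $2\eta$ between pulses for all

$$
t\le t_*=\frac{\eta}{C}\exp\big[(c/\epsilon)^{1/(4\kappa)}\big].\tag{10}
$$

*Proof.* Apply Theorem 1 to $[j-r,j+r]$, which contains at most $5\eta^{-1/2}$ atoms, and use $\eta^{-1/2}=(c/\epsilon)^{1/(4\kappa)}$. ∎

We do not prove an infinite lifetime for a typical random chain. There is hence no conflict with Ref. [10], whose instability starts from rare thermal regions that our selected couplings exclude.

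Our scheme uses fast pulses rather than the strict blockade limit of Ref. [8], and a bound like Eq. (7) cannot hold in general in that limit. Suppose an observable $O$ with eigenvalues $\pm1$ satisfies $\|U^\dagger OU+O\|<2$. Its two eigenspaces must then have equal dimension. The dimension of a blockaded chain is a Fibonacci number, which is odd for two out of every three lengths.

## V. Local integrals of motion

Theorem 1 follows from a localization theorem for driven chains. Let $\Lambda=\{1,\dots,N\}$, and attach $q$ auxiliary spins at each end. Define

$$
H_0=\sum_{l=1-q}^{N}h_lZ_lZ_{l+q}+\frac14\sum_{\substack{i,j\in\Lambda\\ j-i=2q,3q,\dots}}V_{ij}Z_iZ_j .\tag{11}
$$

The bonds involving auxiliary spins form $H_{\rm aux}$. Their couplings are new independent variables in $[0,1]$.

We write operators as $O(\alpha)=\sum_{I,k}O_{I,k}e^{ik\cdot\alpha}$, where $\alpha$ lies on the $d$-torus. The term $O_{I,k}$ involves only spins and couplings in the interval $I$. Define

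$$
|O_{I,k}|=\sup_h\|O_{I,k}\|+\max_l\sup_h\|\partial_{h_l}O_{I,k}\|,\qquad
\|O\|_\mu=\sup_j\sum_{I\ni j,\,k}e^{\mu(|I|+|k|^{1/3})}|O_{I,k}| .
$$

Only overlapping terms fail to commute, and $|I|e^{-\delta|I|}\le1/(e\delta)$. Hence $\|[A,O]\|_{\mu-\delta}\le4\|A\|_\mu\|O\|_\mu/(e\delta)$. Applying this $p$ times with $\delta/p$, as in Ref. [17], gives

$$
\|\mathrm{ad}_A^pO\|_{\mu-\delta}\le p!\,(4\|A\|_\mu/\delta)^p\,\|O\|_\mu .\tag{12}
$$

**Theorem 2.** There is $L_*=L_*(d,\nu,R)$ such that the following holds for every integer $L_0\ge L_*$ and every $N$. Suppose $|k\cdot\omega|\ge|k|^{-\nu}$ for all $k\neq0$. Let $B$ act on $\Lambda$, with $B_{I,-k}=B_{I,k}^\dagger$ and $\|B\|_\kappa\le e^{-\kappa(L_0+1)}$. On a compact set of couplings of volume at least $\exp(-Ne^{-L_0/2})$, there is a $C^1$ unitary $Q(\alpha)$ with

$$
Q\,(-i\omega\cdot\partial_\alpha+H_0+B)\,Q^\dagger=-i\omega\cdot\partial_\alpha+D,\tag{13}
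$$

where $D$ is static and diagonal. Each $\tau_j=Q^\dagger Z_jQ$ is a sum of terms whose intervals contain $j$, and $\|\tau_j-Z_j\|_2\le e^{-L_0}$.

The appendices give the proof. From Refs. [12,14] we take the iteration, the triad expansion, the reduction of crowded terms, and the division of denominators into those estimated by induction and those integrated by a change of variables. The static theorem of Ref. [14] does not apply here, because energies can be resonant with any $k\cdot\omega$ and the pulses average out on-site fields. We extend the method to Fourier-dependent terms and to adjustable bonds. A short geometric argument, Lemma 3, supplies the independent denominators.

*Proof of Theorem 1.* Pass to the frame $\prod_je^{-i\varphi_jX_j/2}$. This removes the laser term and replaces $Z_j$ by $Z_j\cos\varphi_j+Y_j\sin\varphi_j$. Between pulses $\varphi_j=\pi\mathcal N_j$, so it suffices to show that $Z_j$ is nearly conserved in this frame.

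The transformed Hamiltonian is a function of $\alpha=\omega t$, with $\omega=f/2$. Let $\tilde H$ be the sum of its terms inside $\Lambda$, with constants dropped. The pulse is in the Gevrey class of order two, so the Fourier coefficients of these terms decay as $e^{-\rho'|k|^{1/2}}$ for some $\rho'>0$. Thus $\|\tilde H\|_{\kappa+1}$ is bounded independently of $N$ and $\lambda$.

The shift $\alpha_a\to\alpha_a+\pi$ reverses the transformed $Z_j$ exactly when $a\in\mathcal T_j$. All single-site $Z$ terms therefore average to zero, as do the couplings between different sublattices. A coupling within one sublattice equals its $Z_iZ_j$ form except on a fraction at most $dw$ of the torus. The average of $\tilde H$ is consequently

$$
H_0-H_{\rm aux}+\bar B,\qquad \|\bar B\|_\kappa\le C'(d,R,M)\,\epsilon .
$$

Let $\tilde H_{\rm osc}$ be the remainder, and put $G=\sum_{k\ne0}\tilde H_ke^{ik\cdot\alpha}/(k\cdot\omega)$. Equation (4) gives $\|G\|_{\kappa+1}=O(1/\lambda)$. We have

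$$
e^G(-i\omega\cdot\partial_\alpha+\tilde H)e^{-G}=-i\omega\cdot\partial_\alpha+H_0-H_{\rm aux}+B,
$$

$$
B=\bar B+\sum_{p\ge1}\mathrm{ad}_G^p\Big[\frac{\tilde H}{p!}-\frac{\tilde H_{\rm osc}}{(p+1)!}\Big].
$$

By Eq. (12), $\|B-\bar B\|_\kappa=O(1/\lambda)$. Take $L_0=\lceil\max\{L_*,2\ln(1/\eta)\}\rceil$. For small $c$ and large $\lambda_0$, Theorem 2 applies. Projecting its set onto the physical couplings leaves a volume of at least $e^{-\eta N}$.

Put $\tau_j'=e^{-G}\tau_je^G$. Equation (12) gives $\|\tau_j'-Z_j\|_1\le\eta/2$ for large $\lambda_0$. By Eq. (13), the only terms that prevent $\tau_j'(\omega t)$ from being conserved are $H_{\rm aux}$ and the physical terms crossing the ends of $\Lambda$. These meet only terms of $\tau_j$ or $\tau_j'$ with $|I|\ge r_j-R$. The Heisenberg derivative of $\tau_j'(\omega t)$ thus has norm at most $Ce^{-r_j}$. Integrating, and replacing $\tau_j'$ by $Z_j$ at both ends of the time interval, proves Eq. (6). ∎

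## VI. Conclusion

We have shown that a Rydberg chain driven by any number of incommensurate pulse trains can sustain DTQC order in its whole bulk, from every initial state and for all times. Weak local errors can be accommodated by adjusting one static coupling per atom. Without that adjustment, a random chain retains the order on most atoms for a stretched-exponential time.

Our constants are far too conservative to predict experimental thresholds, and the proof does not give an explicit list of couplings. It also requires a finite interaction range, although that range is arbitrary. The untruncated van der Waals tail, and the infinite-time behavior of typical chains under two tones, remain open.

## APPENDIX A: The iteration

Set $\zeta=10^{-3}$, $K=1500R$ and $L_s=(3/2)^sL_0$. Throughout, $L_0$ is large in terms of $d,\nu,R$, and $h$ is uniformly distributed in its box.

**Objects.** Every object $g$ below has an interval $I\subset\mathbb Z$, a flip set $S\subset\Lambda$, a Fourier index $k$, an order $n\ge|I|$, and an operator

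$$
O_g=e^{ik\cdot\alpha}X_S\,f_g(Z,h),\qquad X_S=\prod_{j\in S}X_j .
$$

The interval contains the $R$-neighborhood of $S$ and all variables of $f_g$. It meets $\Lambda$ but may extend beyond the chain. A *leaf* is an object with

$$
n=|I|,\qquad|k|\le n^3,\qquad|O_g|\le e^{-\kappa n}.\tag{A1}
$$

All other objects are trees built from leaves. Their interval is the union of the leaf intervals, their flip set is the symmetric difference, and their $k$ and $n$ are the sums. In particular, $|k|\le n^3$ always holds.

To obtain the initial leaves, split each $B_{I,k}$ according to its flip set. Give each part the interval that starts at $\min I-R$ and has length $L_0+|I|+\lceil|k|^{1/3}\rceil$. The hypothesis on $B$ implies Eq. (A1).

Before step $s$, the transformed operator is

$$
\mathcal K_s=-i\omega\cdot\partial_\alpha+H_0+D_s+B_s ,\qquad D_0=0 .
$$

Both $D_s$ and $B_s$ are sums over objects called *diagrams*, which satisfy $|I|\ge(1-2\zeta)n$. Those in $D_s$ have $S=\emptyset$, $k=0$ and $n<L_s$. Those in $B_s$ have $n\ge L_s$.

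Among the diagrams of $B_s$ with $n<L_{s+1}$, those with $S=\emptyset$ and $k=0$ are moved into $D_{s+1}$. The others, with sum $B_s^o$, are eliminated.

**Triads.** Let $g$ be eliminated and let $J\supset I(g)$ be an interval. Let $E_J$ be $H_0$ plus the diagrams of $D_s$ contained in $J$. For a spin configuration $\sigma$, define the denominator

$$
\mathcal E_J(\sigma)=k\cdot\omega+E_J(\sigma^S)-E_J(\sigma),\tag{A2}
$$

where $\sigma^S$ is $\sigma$ with $S$ flipped. It depends only on variables in $J$. It stops changing once $J$ contains the $L_s$-neighborhood of $I(g)$; call this value $\mathcal E$. Then $A_s=\sum_gO_g\mathcal E^{-1}$ satisfies $[A_s,\mathcal K_s-B_s]=-B_s^o$.

Expand $1/\mathcal E$ as a telescoping sum in both endpoints of $J$, starting from $J=I(g)$. Extending one endpoint gives $-u/(\mathcal E_J\mathcal E_{J'})$, where $J'$ is one site shorter and $u=\mathcal E_J-\mathcal E_{J'}$.

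For the mixed difference, let the subscripts record which endpoints are extended. Write $\mathcal E_{10}=\mathcal E_{00}+u$, $\mathcal E_{01}=\mathcal E_{00}+v$ and $\mathcal E_{11}=\mathcal E_{00}+u+v+z$. Then

$$
\frac1{\mathcal E_{11}}-\frac1{\mathcal E_{10}}-\frac1{\mathcal E_{01}}+\frac1{\mathcal E_{00}}
=-\frac{z}{\mathcal E_{11}\mathcal E_{10}}+\frac{v(u+z)}{\mathcal E_{11}\mathcal E_{01}\mathcal E_{00}}+\frac{vu}{\mathcal E_{11}\mathcal E_{10}\mathcal E_{00}} .
$$

Here $u$, $v$ and $z$ are sums of $O_{g'}(\sigma^S)-O_{g'}(\sigma)$ over diagrams $g'$ of $D_s$ that meet $S$ and reach the left end, the right end, or both ends of $J$. Each such factor acts as a commutator with $O_{g'}$.

Thus $A_s$ is a sum over *triads* $t$. A triad consists of a center $g$, at most two diagonal *tails* $g'$, and one of a bounded number of types. It has at most three denominators of its own, and

$$
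0.9L_s\le|I(t)|\le3.5L_s .\tag{A3}
$$

**Composites.** Conjugation by $e^{A_s}$ removes $B_s^o$ and adds

$$
\sum_{p\ge1}\mathrm{ad}_{A_s}^p\Big[\frac{B_s}{p!}-\frac{B_s^o}{(p+1)!}\Big].\tag{A4}
$$

A *composite* consists of a seed diagram of $B_s$ and an unordered multiset of $p\geq1$ triads. Its operator is the sum of the corresponding terms of Eq. (A4). There are at most $p!$ orderings, each with coefficient at most $1/p!$.

For a given ordering, let $P_0$ be the seed and let $P_i$ be the result of attaching $t_i$ to $P_{i-1}$. The commutator vanishes unless there is a *contact* site

$$
c_i\in I(t_i)\cap I(P_{i-1}),\qquad c_i\in S(t_i)\cup S(P_{i-1}).\tag{A5}
$$

We keep only orderings with a contact for every $i$, and only composites that have such an ordering.

Every composite has $n\ge2L_s$. If $|I|\ge(1-2\zeta)n$, it becomes a diagram of $B_{s+1}$. Otherwise it is *crowded*. We then give it the interval of length $n'=\lceil(1-\zeta)n\rceil\ge L_{s+1}$ with the same left end, and discard its tree. All crowded composites of this step with the same new interval, $S$ and $k$ are added into one new leaf of $B_{s+1}$.

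**Cutoffs.** Expand all commutators in a triad or composite, down to its leaves. Each matrix element becomes a sum of *monomials*. A monomial is a product of leaf matrix elements divided by a product of denominators. Define

$$
x(\mathcal E)=\tfrac12\ln(1+\mathcal E^{-2}),\qquad F=\sum x(\mathcal E),
$$

where the sum runs over all denominators of the monomial.

We multiply each monomial of an object of order $n$ by $\chi(F-4Kn)$. Here $\chi$ is a $C^1$ function with values in $[0,1]$ that equals $1$ on $(-\infty,0]$, vanishes on $[1,\infty)$, and has $|\chi'|\le2$. These regularized operators are the ones used in $D_s$ and in new leaves.

The construction is now defined for every $h$. It agrees with the exact iteration whenever all denominators (A2) are nonzero and all cutoffs equal one.

Reversing all Fourier indices maps each diagram to its adjoint and each triad to minus its adjoint. Indeed, reversal negates the denominators and the tail factors, and a triad has one more denominator than it has tails. Hence all $\mathcal E_J$ are real and $A_s$ is anti-Hermitian.

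## APPENDIX B: Number and size of the terms

Triads of the same step within a tree have no leaf in common. An object of order $n$ therefore contains at most $n/L_s$ triads of step $s$, and at most $3n/L_0$ triads in all.

**Lemma 1.** Over all steps, at most $e^{2n}$ objects have order $n$ and a given left end.

*Proof.* Each step creates at most $2^n(2n^3+1)^d\le e^n$ such leaves. Suppose that at most $e^{b_sn}$ such objects exist before step $s$, with $b_0=1$.

A new composite has $p\le n/L_s$ triads. List their centers from left to right. There are at most $\binom{n+p}{p}$ choices for the left ends of the centers, and $n$ for the position of the seed. Each triad has $O(L_s^5)$ choices for its type and for the orders and relative positions of its parts. The old diagrams can then be chosen in at most $e^{b_sn}$ ways in total. Single triads are counted in the same way.

New objects have $n\ge L_s$, and $\binom{n+p}{p}\le(2eL_s)^{n/L_s}$. We can thus take $b_{s+1}=b_s+O(\ln L_s/L_s)$. The increments sum to less than one. ∎

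**Lemma 2.** Every new leaf satisfies Eq. (A1), and every object satisfies

$$
|O_g|\le e^{-(\kappa-9K)n}.\tag{B1}
$$

For all $h$, the contribution of $D_s$ to $\partial\mathcal E_J/\partial h_l$ is at most $0.1\,e^{-4\,\mathrm{dist}(l,S)}$ in modulus.

*Proof.* We use induction on the step. A diagram of $D_s$ contributes to the derivative only if it contains $l$ and meets $S$. By Lemma 1 and Eq. (B1), the total is at most

$$
2\sum_{n\ge\max\{L_0,\,\mathrm{dist}(l,S)\}}n\,e^{2n}e^{-(\kappa-9K)n},
$$

which gives the last claim. The two sums in $H_0$ contribute at most $2$ and $0.1$, by Eq. (3). Hence $|\partial_{h_l}\mathcal E_J|\le2.2$.

On the support of the cutoff, each inverse denominator and their product are at most $e^F\le e^{4Kn+1}$. Also $|x'(\mathcal E)|\le1/|\mathcal E|$, and there are at most $n$ denominators. A monomial and its derivative are therefore bounded together by $10n\,e^{8Kn+2}e^{-\kappa n}$.

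The coefficients of the monomials have total modulus at most $8^{3n/L_0}$, since each triad brings at most three commutators. This proves Eq. (B1).

A crowded composite has $n\ge(1+\zeta/2)n'$. The new leaf is thus bounded by

$$
\sum_{n\ge(1+\zeta/2)n'}e^{-(\kappa-9K-2)n}\le e^{-\kappa n'},
$$

because $(\kappa-9K-2)(1+\zeta/2)\ge\kappa+1$. Finally, let $n_i$ be the orders of the leaves of the crowded composite. Then

$$
|k|\le\sum_in_i^3\le|I|^2n\le(1-2\zeta)^2n^3\le n'^3 .\qquad∎
$$

**Patterns.** In a monomial, the denominators of a triad are evaluated on the configuration entering that triad. Let $\mu_j$ be the number of leaves covering site $j$, so that $\sum_j\mu_j=n$.

Two triads containing the same nonempty set of these leaves see the same spin at $j$. We call an assignment of configurations to triads with this property a *pattern*. The sets in question are nested or disjoint, so there are fewer than $2\mu_j$ of them. An object thus has at most $4^n$ patterns.

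Let $F(g)$ be the maximum of $F$ over patterns. Restricting a pattern to a subtree again gives a pattern.

## APPENDIX C: Independent denominators

Fix an uncrowded composite $g$ of order $n$. Fix one allowed ordering, with contacts, for every composite in its tree. Call two subtrees *disjoint* if they share no leaf. Let $\mathcal O$ be the set of sites covered by at least two leaves. The intervals of disjoint subtrees meet only in $\mathcal O$, and

$$
|\mathcal O|\le\sum_j(\mu_j-1)_+=n-|I(g)|\le2\zeta n .
$$

A triad $t$ of step $s$ is *clean* if the $L_s$-neighborhood of $I(t)$ contains fewer than $L_s/4$ sites of $\mathcal O$.

**Lemma 3.**
(a) The maximal unclean triads have total order at most $90\zeta n$.
(b) The clean triads with $S\neq\emptyset$ can be labeled left or right so that each site equals $\min S$ for at most three left triads, and equals $\max S$ for at most three right triads.

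*Proof of (a).* By Eq. (A3), $\mathcal O$ has density at least $1/22$ in the neighborhood of each unclean triad. The union of these intervals has a subcover in which no site occurs more than twice. It therefore contains at most $44|\mathcal O|$ sites. The leaves inside it have total order at most $44|\mathcal O|+2\zeta n\le90\zeta n$.

*Proof of (b).* Let $t$ be clean, of step $s$. Call a subtree *long* if its interval has length at least $0.9L_s$. All seeds and triads of steps $s$ or later are long.

A long interval through a site contains at least $0.45L_s$ sites on one side of it, counting the site itself. Cleanness therefore implies two facts:

1. No site of $I(t)$ lies in three disjoint long subtrees.
2. No long subtree disjoint from $t$ contains a middle site of $I(t)$, or lies inside $I(t)$.

Let $P$ be the partial product formed by attaching $t$, and let $c$ be the contact. Some earlier component of $P$, either the seed or a triad, contains $c$. Call it the *partner* of $t$. It is long and disjoint from $t$.

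Label $t$ left if $c$ lies at or to the left of a fixed middle site of $I(t)$, and right otherwise. By symmetry, we need only count left triads with a given $a=\min S(t)$.

*Case $c<a$.* Equation (A5) shows that $c\in S(P)$. On the way from $P$ to the root, this flip can be cancelled only by another seed or triad that contains $c$ and belongs to step $s$ or later. Together with $t$ and its partner, that would contradict fact 1. Every triad containing $t$ thus flips $c$, and has $\min S<a$.

The triads in this case are consequently disjoint. They all contain $a$. By fact 1, applied to the one with the earliest step, there are at most two.

*Case $c\ge a$.* By fact 2, the partner covers $[\min I(t),c]$, and hence covers $a$. Suppose $t'$ is a second triad in this case, forming the partial product $P'$.

If $P$ and $P'$ are disjoint, then $t$, its partner and $t'$ are disjoint. Otherwise we may assume that $P$ lies within one of the two branches of $P'$. The other branch contains either $t'$ or the partner of $t'$. In both situations, three disjoint subtrees cover $a$, and all are long for the earlier of the two steps. This contradicts fact 1, so the case contains at most one triad. ∎

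The denominators of the clean triads with $S\ne\emptyset$ can now be divided into $18R$ families. Within a family, either the sites $\max S$ or the sites $\min S$ are mutually at least $R$ apart. The number $18R$ accounts for two labels, three triads per site, three denominators per triad, and $R$ residue classes.

**Lemma 4.** Let $\mathcal E_1,\dots,\mathcal E_p$ be such a family, evaluated on fixed configurations. Then

$$
\mathbb E\prod_ie^{x(\mathcal E_i)/2}\le6^p .
$$

This also holds, with $p=1$, for any denominator (A2) with $S\neq\emptyset$.

*Proof.* For a right family, order $l_i=\max S_i$ increasingly. For a left family, order $l_i=\min S_i-q$ decreasingly. Fix all couplings other than the $h_{l_i}$, and put $J_{ii'}=\partial\mathcal E_i/\partial h_{l_{i'}}$.

Flipping $S_i$ flips exactly one end of the bond $l_i$. By Eq. (3) and Lemma 2, $J_{ii}$ is within $0.2$ of a fixed value $\pm2$. All entries are at most $2.2$ in modulus. For $i'>i$, the site $l_{i'}$ is at least $R$ from $S_i$, so $H_0$ does not contribute and $|J_{ii'}|\le0.1e^{-4(i'-i)}$.

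The conjugated matrix $J_{ii'}10^{i'-i}$ then differs from $\mathrm{diag}(\pm2)$ by a matrix whose absolute row sums are at most

$$
0.2+2.2\sum_{m\ge1}10^{-m}+0.1\sum_{m\ge1}(10e^{-4})^m<1 .
$$

The map $(h_{l_i})\mapsto(\mathcal E_i)$ is therefore injective on its box, and $|\det J|\ge1$. The joint density of the $\mathcal E_i$ is at most one, and the same holds for every subfamily.

Write $e^{x(y)/2}=1+\psi(y)$. Since $\psi(y)\le\min\{|y|^{-1/2},1/(4y^2)\}$, we have $\int\psi\le4.5$. Expanding the product proves the claim. ∎

## APPENDIX D: Proof of Theorem 2

We exclude two kinds of resonance for a diagram $g$ of order $n$.

* **(I)** The diagram is eliminated at step $s$ and has $S\ne\emptyset$. For some configuration, and some $J$ between $I(g)$ and its $L_s$-neighborhood, $x(\mathcal E_J)>Kn$.
* **(II)** The diagram is a composite. For some pattern, the sum of $x$ over the denominators of its clean triads with $S\ne\emptyset$ exceeds $Kn/4$.

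**Probability.** By Lemma 4 and Markov's inequality, (I) has probability at most $6(n+1)^28^ne^{-Kn/2}$. In (II), one of the families has a sum exceeding $Kn/(72R)$. Its probability is thus at most $18R\,4^n6^ne^{-Kn/(144R)}$.

Let $\mathcal B_{j,n}$ be the union of these events over all diagrams with left end $j$ and order $n$. Lemma 1 and $K=1500R$ give

$$
\mathbb P(\mathcal B_{j,n})\le e^{-2n}.
$$

This event is open and depends only on the $h_l$ with $|l-j|\le2n$.

We use the Lovász local lemma [18] in the following form. Let events $\mathcal B_i$ be determined by independent variables. Suppose $\mathbb P(\mathcal B_i)\le y_i\prod_{i'}(1-y_{i'})$, where $0\le y_i<1$ and the product runs over the other events sharing a variable with $\mathcal B_i$. Then none occurs with probability at least $\prod_i(1-y_i)$. Countable families follow by a monotone limit.

Take $y_{j,n}=e^{-n}$. The hypothesis holds because

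$$
2\sum_{n'\ge L_0}(4n+4n'+1)e^{-n'}\le n .
$$

For each $n$, at most $N+n$ values of $j$ occur. The nonresonant set is therefore compact, with volume at least

$$
\exp\Big[-2\sum_{n\ge L_0}(N+n)e^{-n}\Big]\ge\exp(-Ne^{-L_0/2}).
$$

**Removal of the cutoffs.** Fix a nonresonant $h$. A triad of step $s$ with $S=\emptyset$ has the single denominator $k\cdot\omega$, with $0<|k|\le L_{s+1}^3$. In an object of order $n$, all such triads together contribute at most

$$
n\sum_s\frac{1+3\nu\ln L_{s+1}}{L_s}\le n\tag{D1}
$$

to $F$.

We show by induction on the step that every diagram has $F(g)\le Kn(g)$. For leaves, $F=0$. For a new triad, the center and tails contribute at most $Kn(t)$. Each of its own denominators contributes at most $Kn(t)$, by the exclusion of (I) or by Eq. (D1). Hence $F(t)\le4Kn(t)$, and every new composite also has $F\le4Kn$. All cutoffs of this step therefore equal one.

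For an uncrowded composite, divide the denominators into three groups: those inside maximal unclean triads, those of the remaining triads with $S\ne\emptyset$, and those with $S=\emptyset$. Lemma 3(a), the exclusion of (II), and Eq. (D1) give

$$
F(g)\le4K\cdot90\zeta n+\frac{Kn}{4}+n\le Kn .
$$

This closes the induction. The regularized iteration is thus exact on the nonresonant set.

**Convergence.** Lemmas 1 and 2, together with $|k|\le n^3$, show that all series converge absolutely. They also give $B_s\to0$, the convergence of $D_s$, and

$$
\|A_s\|_3\le e^{-2L_s}.
$$

The products $Q_s=e^{A_{s-1}}\cdots e^{A_0}$ therefore converge in $C^1$ to a unitary $Q$ satisfying Eq. (13).

Finally, telescope $Q_s^\dagger Z_jQ_s$ in $s$. Apply Eq. (12) to the conjugation by $e^{A_s}$ with the loss $\delta_s=2^{-s-1}$. These losses sum to one, and so

$$
\|\tau_j-Z_j\|_2\le2e^3\sum_{s\ge0}2^{s+4}e^{-2L_s}\le e^{-L_0}.
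$$

Every term is a nested commutator starting from $Z_j$, so its interval contains $j$. This proves Theorem 2. ∎
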